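# Hardness of Learning Partition Trees for Nearest Neighbor Search

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a fast nearest neighbor data structure can exist for a query distribution while even a far slower search tree is infeasible to find. Khanna, Padaki and Waingarten asked what a polynomial-time learner can achieve on $n$ points in $\mathbb R^d$ when some balanced halfspace tree routes every query to its nearest neighbor. Such a tree answers queries in time $O(d\log n)$. Their learner achieves $o(nd)$, in polylogarithmic dimension and under distributional assumptions. We prove that in general dimension, no polynomial-time learner can output a tree of query cost $n^{1-\varepsilon}\,\mathrm{poly}(d)$, unless $k$-juntas can be learned from uniform examples in polynomial time with an exponent independent of $k$. The learned tree may use arbitrary cuts, replicate points, follow many branches, and take any polynomial amount of space.

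The proof constructs datasets that are computationally indistinguishable from copies of a random partial match instance, yet admit a perfect balanced halfspace tree. We also answer an open question about learning a single cut: assuming worst-case lattice problems are hard for quantum algorithms, the balanced halfspace cut problem has no $\mathrm{poly}(d,1/\varepsilon)$-time algorithm, even with Gaussian marginals and a halfspace of error zero.

## 1 Introduction

This paper concerns the computational limits of *data-driven nearest neighbor search*. An instance consists of a dataset $P\subset\mathbb R^d$ of $n$ points and a distribution $\mathcal D$ over pairs $(q,p^\star)$, where $q$ is a query and $p^\star\in P$ is its Euclidean nearest neighbor. A learner receives $P$ and samples from $\mathcal D$, and must build a data structure that is fast on future queries from $\mathcal D$. In high dimensions, worst-case instances are believed to require nearly linear query time. The hope behind the data-driven approach is that when an instance does admit a fast data structure, a learner can find a comparable one.

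**The Realizable Setting.** Khanna, Padaki and Waingarten [KPW26] made this precise. A *halfspace tree* is a binary tree with a halfspace test at each internal node, in which each leaf receives exactly one point of $P$. It is *$1/3$-balanced* if every child receives at least a third of its parent's points. It is *perfect* if $q$ and $p^\star$ always reach the same leaf. We call an instance *realizable* if it has a perfect $1/3$-balanced halfspace tree.

Such a tree has query time $O(d\log n)$. For $d=\mathrm{polylog}(n)$ and Gaussian-like marginals, the learner of [KPW26] beats a linear scan by a factor $(\log n)^{\Omega(1)}$. This leaves the main question open:

> On realizable instances, can a polynomial-time learner come close to the perfect tree? Can it at least reach query time $n^{1-\varepsilon}\,\mathrm{poly}(d)$?

**The Class of Routing Trees.** The learner of [KPW26] is improper, since its cuts are polynomial threshold functions. A meaningful lower bound must therefore allow much more than halfspace trees. We allow any *routing tree*: each internal node runs an arbitrary program on the query to select any subset of its children, and each leaf holds an arbitrary list of points. The cost of a query counts the points scanned and the descriptions of the nodes visited (Definition 3.1). This covers partition trees with circuits as cuts, spill trees, forests, inverted files, and locality-sensitive hashing with data-dependent functions and multiple probes.

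### 1.1 Related Work

The problem belongs to data-driven algorithm design [GR17]. Partitions for proximity search are learned in [CD07, DIRW20, KP26]. The hardness results of [KPW26] concern a single cut: finding a balanced halfspace of small error is NP-hard, and a square-root loss in the error is necessary under the Small Set Expansion Hypothesis. Neither limits an improper learner on realizable instances. Conditional lower bounds for nearest neighbor search [Rub18, GGKS26] concern instances that carry no promise of a fast data structure.

Deriving hardness of improper learning from a planted distribution that looks random is a standard strategy [DLS14, DV21]. Our datasets are analogous to *trapdoored matrices* [VZ25, BN25], which look random but admit fast multiplication given a key. A small hidden set of bits with low entropy also appears in [ABW10], where it rests on a dedicated assumption; we derive ours from the hardness of juntas.

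Our analysis of random instances combines two known ideas. One is hypercontractivity, as used in hashing lower bounds [MNP07, ALRW17]. The other is a bound on description length, which Andoni and Razenshteyn [AR16] used to handle data dependence.

### 1.2 Our Results

A $k$-junta is a Boolean function of $N$ variables that depends on at most $k$ of them. Learning juntas from uniform random examples is a long-standing problem [BFKL93, BL97], and the algorithms of [MOS04, Val15] take time $N^{\Theta(k)}$. We assume only that the exponent must be unbounded in $k$.

**Assumption 1.1 (Juntas Are Hard).** For every constant $A$ there is a constant $k$ such that no randomized $O(N^A)$-time algorithm learns every $k$-junta exactly, with probability $2/3$, from uniform random examples.

**Theorem 1.2 (Main Theorem, informal version of Theorem 7.1).** *Under Assumption 1.1, the following holds for all constants $\varepsilon,\delta>0$. No polynomial-time learner, on all realizable instances with $d\le n^{\delta}$, outputs a routing tree that finds the nearest neighbor with probability $1/2$ at expected cost $n^{1-\varepsilon}$.*

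The perfect trees in our instances have cost $\tilde O(d)$, while a linear scan has cost $n$. The theorem holds even if the learner knows $\mathcal D$ exactly. It also holds when both marginals of $\mathcal D$ are tiny perturbations of a large Gaussian sample (Remark 7.2).

**Remark 1.3 (Scope).** The dimension is an arbitrarily small power of $n$. This excludes cost $n^{1-\varepsilon}\,\mathrm{poly}(d)$, but says nothing about learners that work only for $d=\mathrm{polylog}(n)$. Routing trees also do not include graph-based search. For unrestricted data structures we obtain a reduction: a successful learner would also solve *random* partial match instances, which carry no promise (Remark 7.3).

The theorem has two components.

- **Pseudorandom Datasets with Perfect Trees (Theorem 4.1 and Lemma 5.1).** From any hard junta, we build realizable instances that cannot be told apart from a few copies of a random instance.
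- **Random Datasets Are Hard (Theorem 6.1).** Unconditionally, every polynomial-size routing tree for the random instance has nearly linear cost.

**Balanced Halfspace Cut.** [KPW26] learn a single balanced cut in time $d^{\mathrm{poly}(1/\varepsilon)}$ and ask whether $\mathrm{poly}(d,1/\varepsilon)$ or $d^{\mathrm{polylog}(1/\varepsilon)}$ is possible. They single out the case of standard Gaussian marginals with a perfect $1/2$-balanced halfspace. Theorem 8.1 excludes both running times in that case, under polynomial and quasi-polynomial hardness of Continuous LWE respectively.

## 2 Technical Overview

A first attempt would be to append an encryption of the answer to the query and let the tree decrypt it. This fails. If the learner knows which points lie to the left of the root, linear programming on sampled queries recovers an accurate cut. The secret must be the partition of the dataset itself.

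Our points are *patterns* in $\{-1,0,1\}^L$, where $0$ is a wildcard and only a small fraction $\rho$ of the entries are nonzero. A query fills the wildcards of a random pattern with random signs. For independent random patterns, the query does not reveal which coordinates can be trusted, and search is hard. We modify the distribution of patterns on $O(\log n)$ secret coordinates, in three steps.

### 2.1 Step 1: A Perfect but Unbalanced Cut

Suppose that on a secret set $S$, every pattern either is all ones or contains a $-1$. Then the halfspace test "$q_S$ is all ones" never separates a query from its pattern. We show that any hard junta can hide this property. The test is very unbalanced, since the all-ones outcome is rare. Still, a constant number of such tests convey one unbiased bit to a tree that knows the secret.

### 2.2 Step 2: Few Tests Locate Many Coordinates

A coordinate known to be nonzero gives a perfect and balanced cut. We therefore use the tests to convey a short seed, which determines the wildcard status of a much larger set of secret coordinates.

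This requires hiding a distribution of very low entropy, whereas a junta hides only about one bit of redundancy among $k$ coordinates. We amplify by repeated substitution, as in code concatenation. The number of rounds is much larger than $k$, and the junta is only $N^{O(k)}$-secure, so we cannot afford to lose a factor of $N$ per round in dimension or in advantage. Lemma 4.3 loses only a constant factor per round in both, because all copies of the inner distribution share one pool of random coordinates.

### 2.3 Step 3: Restoring Balance

The tree now makes $t$ unbalanced tests and then balanced ones, with $t$ an arbitrarily small fraction of $\log n$. We take $2^t$ copies of the dataset, one for each way of orienting the tests. Each test splits the union exactly in half, and $n$ grows by only a small power.

## 3 Preliminaries

Logarithms are base two. In our instances $p^\star$ is uniform on $P$, so balance by number of points and balance by query mass coincide. We ignore the exponentially small errors that arise from rejection sampling.

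### 3.1 Routing Trees

**Definition 3.1 (Routing Tree).** A routing tree is a rooted tree in which every leaf stores a list of dataset points. Every internal node stores a deterministic program that maps a query to a set of its children.

- The search visits the root and, recursively, every child selected by a visited node. It *succeeds* if a visited leaf lists $p^\star$.
- The *description* of an internal node $u$ is a binary string encoding the programs on the path from the root to $u$, inclusive, and the indices of the children taken.
- The *charge* $c_u$ is the length of the description if $u$ is internal, and the length of the list if $u$ is a leaf. The *cost* of the tree is the expected total charge of the visited nodes.

For example, take a tree of depth $H$ whose cuts are circuits of size $\tau$. A search that evaluates $V$ cuts and scans $W$ points is charged $\tilde O(H\tau V)+W$. Up to the depth and logarithmic factors, this is at most its running time.

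A *learner with exponent $C$* runs in time $n^C$ and outputs a routing tree whose programs halt within $n^C$ steps. In particular, the tree has at most $n^C$ nodes.

### 3.2 Patterns

Fix a constant $\rho=2^{-r}$ with $r\ge1$. Let $\lambda$ be the distribution on $\{-1,0,1\}$ with $\lambda(1)=\lambda(-1)=\rho/2$. A *completion* of a pattern $p\in\{-1,0,1\}^L$ is a vector in $\{\pm1\}^L$ that agrees with $p$ on its nonzero entries.

A list $p_1,\dots,p_m$ is *typical* if $\|p_i\|^2\ge\rho L/2$ and $|\langle p_i,p_j\rangle|\le L^{2/3}$ for all $i\ne j$. A completion $q$ of $p_i$ is *typical* if $|\langle q,p_j\rangle|\le2L^{2/3}$ for all $j\neq i$. We always have $m=\mathrm{poly}(L)$. By Hoeffding's inequality, a list drawn from $\lambda^L$ is typical except with probability $\exp(-L^{\Omega(1)})$. The same holds for a uniform completion of any member of a typical list.

**Definition 3.2 (The Instance $\mathcal I_t$).** Let $p_1,\dots,p_m$ be typical and let $d=2^t(L+1)$. Divide $\mathbb R^d$ into blocks indexed by *tags* $\tau\in\{\pm1\}^t$. Let $E_\tau(x)$ equal $(x,1)$ in block $\tau$ and zero elsewhere. The dataset consists of the $n=2^tm$ points $E_\tau(p_i)$. To sample from $\mathcal D$, choose $\tau$ and $i$ uniformly, choose a uniform typical completion $q$ of $p_i$, and output $(E_\tau(q),E_\tau(p_i))$.

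This is a nearest neighbor pair for large $L$. Its squared distance is $L-\|p_i\|^2<L$. The squared distance from the query to $E_\tau(p_j)$ is $L+\|p_j\|^2-2\langle q,p_j\rangle\ge L$, and its squared distance to any point with another tag exceeds $L$.

### 3.3 Reductions from Juntas

Fix $f:\{0,1\}^k\to\{0,1\}$ that depends on all of its $k\ge1$ variables. Hidden constants may depend on $f$, but *exponents of $N$ never do*. We use two oracles, each of which accepts requests $b\in\{0,1\}$.

- $\mathsf J$ first picks secret, independent, uniform $i_1,\dots,i_k\in[N]$. On request $b$, it returns a uniform $Y\in\{0,1\}^{k\times N}$ subject to $f(Y_{1,i_1},\dots,Y_{k,i_k})=b$.
- $\mathsf U$ ignores $b$ and returns a uniform $Y\in\{0,1\}^{k\times N}$.

A *source* performs a secret random setup and then produces independent samples. A *simulator* is a source with oracle access that spends $O(N^2)$ time on its setup and on each sample.

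**Definition 3.3.** Two sources are *adjacent* if some simulator equals one of them when given $\mathsf J$ and the other when given $\mathsf U$. We write $\mathsf X\approx_\Delta\mathsf Y$ if a chain of $O(\Delta)$ adjacent pairs joins $\mathsf X$ to $\mathsf Y$. The simulators must be given by a single algorithm that takes $N$ and the position in the chain as input.

Applying the same $O(N^2)$-time transformation to $O(1)$ samples from each source preserves $\approx_\Delta$.

**Lemma 3.4 (Distinguishing Implies Learning, proof in Appendix A).** *Suppose there is a constant $A$ with the following property. For every $f$, there are sources $\mathsf X\approx_{N\log N}\mathsf Y$ that some $O(N^A)$-time algorithm distinguishes with advantage at least $1/2$ for all large $N$. Then Assumption 1.1 is false.*

## 4 Pseudorandom Patterns: Theorem 4.1

Call a distribution over patterns *$(t,h)$-addressable* if there are sets $S_1,\dots,S_t\subseteq[L]$ and a map $J:\{\pm1\}^t\to[L]^h$ with two properties.

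- **Tests.** On each $S_j$, every pattern $p$ in the support either is all ones or contains a $-1$. Set $b_j(p)=1$ in the first case and $b_j(p)=-1$ in the second.
- **Address.** The string $p_{J(b(p))}$ is uniformly distributed in $\{\pm1\}^h$. In particular, it never contains a wildcard.

**Theorem 4.1.** *Fix $f$, $\rho$ and a constant $\Lambda\ge1$, and let $h=\Theta(\log N)$. There are $L=\Theta(N\log N)$, $t\le h/\Lambda+O(1)$, and a source $\mathsf P$ of patterns of length $L$ such that:*

- *For every outcome of its setup, the distribution of $\mathsf P$ is $(t,h)$-addressable.*
- *$\mathsf P\approx_{N\log N}\mathsf R$, where $\mathsf R$ is the source that samples from $\lambda^L$.*

### 4.1 Gadgets and Substitution

**Definition 4.2 (Gadget).** A gadget is a distribution $\nu$ on a finite product $\Sigma_1\times\dots\times\Sigma_K$, together with a *background* distribution $\zeta_j$ on each $\Sigma_j$. All probabilities are rational and independent of $N$. A gadget defines two sources of $K\times D$ arrays, whose rows we call *pools*.

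- $\mathsf{Null}_D(\nu)$ draws all entries independently, using $\zeta_j$ in pool $j$.
- $\mathsf{Plant}_D(\nu)$ picks one secret position per pool during its setup, uniformly and independently. In each sample, these positions hold a fresh draw from $\nu$. All other entries are independent background draws.

The gadget is *simple* if $\mathsf{Plant}_D(\nu)\approx_1\mathsf{Null}_D(\nu)$ for $D=cN$ and some constant $c$. It is *hidden* if the same holds with $\approx_N$.

Both properties persist when $c$ increases: embed each pool in a larger one by a secret random injection and fill the other positions with background draws. A one-coordinate gadget that equals its background is trivially simple.

**Lemma 4.3 (Closure Properties).**

1. ***Product.** A product of a constant number of simple gadgets is simple.*
2. ***Stacking.** Let $\nu$ be hidden and let $w$ be a constant. Combine $w$ independent draws coordinatewise, with alphabets $\Sigma_j^w$ and backgrounds $\zeta_j^w$. The resulting gadget is hidden.*
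3. ***Substitution.** Let $\nu$ be hidden. For each $j$, let $\phi_j$ be a randomized map from $\Sigma_j$ to tuples such that $\nu_j:=\phi_j(\zeta_j)$ is a simple gadget. Let $\nu'$ be the law of the concatenation of $\phi_1(a_1),\dots,\phi_K(a_K)$, where $a\sim\nu$ and the maps use independent randomness. Then $\nu'$, with the backgrounds of the $\nu_j$, is hidden.*

*Proof.* For products, replace one factor at a time while sampling the others directly. For stacking, combine $w$ samples of the source entrywise.

For substitution, take $D=cN$ large enough for $\nu$ and for every $\nu_j$. Create a pool $(j,l)$ of size $2D$ for each coordinate $l$ of $\nu_j$. Say that a source *holds* a collection of gadget copies if:

- each copy has one secret position in each of its pools, and within a pool these positions are distinct and uniformly random;
- in each sample the copies are drawn independently, and all remaining entries are background draws.

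Define a transformation $\Phi$ of $K\times D$ arrays. Its setup picks independent uniform injections $\pi_{j,l}:[D]\to[2D]$. Given $X$, it draws $\phi_j(X_{j,i})$ for every $(j,i)$ and writes component $l$ at position $\pi_{j,l}(i)$ of pool $(j,l)$. It fills the remaining positions with background draws.

Then $\Phi(\mathsf{Plant}_D(\nu))$ holds one copy of $\nu'$ and $D-1$ copies of each $\nu_j$. Likewise, $\Phi(\mathsf{Null}_D(\nu))$ holds $D$ copies of each $\nu_j$.

Deleting one copy of $\nu_j$ from such a source takes $O(1)$ links of a chain. To see this, generate all the other copies directly. They occupy fewer than $D$ positions in each pool $(j,l)$. During setup, choose $D$ of the free positions uniformly in each of these pools. Filling the chosen positions from $\mathsf{Plant}_D(\nu_j)$ gives the source with the copy. Filling them from $\mathsf{Null}_D(\nu_j)$ gives the source without it.

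There are $O(N)$ copies to delete on each side, so
$$\mathsf{Plant}_{2D}(\nu')\approx_N\Phi(\mathsf{Plant}_D(\nu))\approx_N\Phi(\mathsf{Null}_D(\nu))\approx_N\mathsf{Null}_{2D}(\nu').\qquad\square$$

### 4.2 Hiding a Distribution of Low Entropy

We first obtain one bit of stretch. Some care is needed because $f$ may be unbalanced.

**Lemma 4.4 (One Bit of Stretch).** *There are $w\ge1$ and a function $G:\{0,1\}^w\to\{0,1\}^{w+1}$ whose output on a uniform input is a simple gadget, with $w+1$ one-bit coordinates and uniform backgrounds.*

*Proof.* Write the sizes of the two fibers of $f$ as $c_0x$ and $c_0y$, where $x\le y$ are coprime. Since $c_0(x+y)=2^k$, the sum $x+y$ is even.

We claim that every integer $X\ge sy^{s+1}$ can be written as $\sum_{j=0}^sM_jx^jy^{s-j}$ with integers $M_j\ge0$. This is trivial for $s=0$. For $s\geq1$, choose $0\le M_s<y$ with $M_sx^s\equiv X\pmod y$. Then apply induction to $(X-M_sx^s)/y$, which is at least $(s-1)y^s$.

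For a large constant $s\geq 2$, the claim applies to $X=(x+y)^s/2$. Multiplying by $c_0^s$ gives
$$2^{ks-1}=\sum_{j=0}^sM_j|F_j|.$$
Here $F_j\subseteq\{0,1\}^{ks}$ is the product of $j$ copies of the fiber of size $c_0x$, followed by $s-j$ copies of the other fiber. These sets are disjoint. Let $w=ks-1$, and let $G$ take each value in $F_j$ exactly $M_j$ times.

For each sample, the simulator picks $j$ with probability $M_j|F_j|/2^w$ and makes the $s$ requests that define $F_j$. It outputs the $ks$ rows it receives, each permuted by its own uniform permutation chosen during setup. With $\mathsf J$ this is $\mathsf{Plant}_N$ of the gadget, and with $\mathsf U$ it is $\mathsf{Null}_N$. $\square$

**Lemma 4.5 (Arbitrary Stretch).** *For every constant $\Gamma$, there is a hidden gadget with $k$ seed coordinates in $\{0,1\}^v$ and $K\ge\Gamma v$ one-bit output coordinates, for some $v$. All backgrounds are uniform, and the outputs are a function of the seeds.*

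*Proof.* Begin with $v=K=1$. The output is a uniform bit $b$, and the $k$ seeds form a uniform element of $f^{-1}(b)$. This gadget is simple: request $b$, and write $b$ at a secret position in an additional pool of uniform bits.

Given a gadget with parameters $(v,K)$, stack $w$ copies. Then substitute $G$ in each output coordinate and the identity in each seed coordinate. By Lemmas 4.3 and 4.4, the result is hidden. Its parameters are $(wv,(w+1)K)$, and the seeds still determine the outputs. Each round multiplies $K/v$ by $1+1/w$, so a constant number of rounds suffices. $\square$

### 4.3 Hiding a Perfect Test

**Lemma 4.6 (Test Gadget).** *There are constants $\ell$ and $\theta_0>0$ such that the following holds for every rational $\theta\in(0,\theta_0]$. There is a simple gadget with $k$ coordinates in $\{-1,0,1\}^\ell$, each with background $\lambda^\ell$, whose sample is all ones with probability $\theta$ and otherwise contains a $-1$.*

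*Proof.* Since $f$ depends on every variable, for each $j\in[k]$ there is a $z^j$ with $f(z^j)=1$ and $f(z^j\oplus e_j)=0$. Choose any $z^0\in f^{-1}(1)$. Let $Z$ be the matrix with rows $z^0,\dots,z^k$. Let $\sigma_j\in\{0,1\}^{k+1}$ be its $j$-th column, and let $\sigma'_j$ be $\sigma_j$ with the entry in row $j$ flipped.

Draw a matrix $M$ with independent rows. Rows $1,\dots,k$ are uniform in $f^{-1}(1)$. Row $0$ is uniform in $f^{-1}(b)$, where $b=1$ with probability $\vartheta$. The columns of $M$, with uniform backgrounds, form a simple gadget: make $k+1$ requests and combine the answers entrywise. Moreover,

$$\text{if column $j$ of $M$ lies in $\{\sigma_j,\sigma_j'\}$ for every $j$, then $M=Z$.}\tag{1}$$

Indeed, the hypothesis forces each row $j\ge1$ to be $z^j$ or $z^j\oplus e_j$, and only the former lies in $f^{-1}(1)$.

Choose $\ell$ with $(1-\rho/2)^\ell\le2^{-k-1}$. The probability that $x\sim\lambda^\ell$ contains no $-1$ is then at most the probability of a single value of a uniform $\sigma\in\{0,1\}^{k+1}$. So for each $j$ there is a rational coupling of $\sigma$ and $x$ in which
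$$x=1^\ell\ \Rightarrow\ \sigma=\sigma_j,\qquad\qquad x\in\{0,1\}^\ell\setminus\{1^\ell\}\ \Rightarrow\ \sigma=\sigma'_j.$$
Replace every entry $\sigma$ of pool $j$ by an independent draw of $x$ conditioned on $\sigma$. This gives a simple gadget with backgrounds $\lambda^\ell$.

Suppose a sample of this gadget contains no $-1$. Then (1) gives $M=Z$. Column $j$ therefore differs from $\sigma_j'$ for every $j$, so the sample is all ones. This event requires $b=1$, and its probability is $\vartheta\theta_0$ for a rational $\theta_0>0$ that does not depend on $\vartheta$. Take $\vartheta=\theta/\theta_0$. $\square$

Say that a test *fires* when its sample is all ones. Fix an integer $R\ge1/\theta_0$, and take the product of the $R$ test gadgets with $\theta=\frac1{R+1},\dots,\frac1{2R}$. The probability that none fires is
$$\prod_{j=R+1}^{2R}\Big(1-\frac1j\Big)=\frac12.$$
Let $\psi(0)$ be a draw from this product conditioned on no test firing. Let $\psi(1)$ be a draw conditioned on some test firing. Then the test outcomes in $\psi(a)$ determine the bit $a$. When $a$ is uniform, $\psi(a)$ is the unconditioned product, which is simple.

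### 4.4 Proof of Theorem 4.1

Apply Lemma 4.5 with $\Gamma=8\Lambda krR/\rho$, and stack $r$ copies. The resulting hidden gadget has $B=krv$ seed bits in total. They determine $K\ge8\Lambda BR/\rho$ outputs in $\{0,1\}^r$.

Choose targets $a_1,\dots,a_K\in\{0,1\}^r$ such that, for every seed value in the support, at least $g:=\lceil\rho K/2\rceil$ outputs equal their targets. Uniformly random targets work with positive probability. For a fixed seed value, the number of matches is binomial with mean $\rho K$. It falls below $\rho K/2$ with probability at most $e^{-\rho K/8}<2^{-B}$, and there are at most $2^B$ seed values.

Now make one more substitution.

- In each seed coordinate, apply $\psi$ independently to every bit. This maps the background to a product of simple gadgets.
- Replace output $j$ by a fresh uniform sign if it equals $a_j$, and by $0$ otherwise. This maps the background to $\lambda$, because $\rho=2^{-r}$.

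By Lemma 4.3, the resulting gadget $\nu^\star$ is hidden. All of its backgrounds are powers of $\lambda$. It contains $BR\le g/\Lambda$ tests. Their outcomes determine the seeds, and hence determine at least $g$ nonzero outputs. Conditioned on the test outcomes, these outputs are independent uniform signs.

Let $\mathsf P$ concatenate samples from $\lceil h/g\rceil$ independent copies of $\mathsf{Plant}_D(\nu^\star)$, where $D=\Theta(N)$. Then $L=\Theta(N\log N)$. The number of tests is $t=\lceil h/g\rceil BR\le h/\Lambda+O(1)$. Let $S_j$ be the set of coordinates holding the $j$-th test. Let $J(b)$ list the positions of the first $h$ outputs that are nonzero under outcomes $b$, and define it arbitrarily if $b$ cannot occur. This proves addressability.

Finally, replace the $O(\log N)$ copies by $\mathsf{Null}_D(\nu^\star)$ one at a time. This gives $\mathsf P\approx_{N\log N}\mathsf R$. $\square$

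## 5 Building the Perfect Tree

**Lemma 5.1.** *Let $m=N^a$ for a constant integer $a\ge1$. Let $L\ge N$ and $h=\lfloor(a-\frac15)\log N\rfloor$. Draw $p_1,\dots,p_m$ independently from a $(t,h)$-addressable distribution. With probability $1-o(1)$, either the list is not typical or $\mathcal I_t$ is realizable.*

*Proof.* The addresses are independent and uniform, and $N^{1/5}\le m/2^h<2N^{1/5}$. By Chernoff and union bounds, the following holds with probability $1-o(1)$: for every $l\le h$, each string of length $l$ is a prefix of between $0.9m/2^l$ and $1.1m/2^l$ addresses. Assume this event, and assume that the list is typical.

Given one affine function $F_\tau$ on $\mathbb R^L$ for each tag, there is a single linear function on $\mathbb R^d$ that takes the value $F_\tau(x)$ at $E_\tau(x)$. So we may specify each cut separately for each tag. Below, $x$ denotes $p_i$ or a typical completion of $p_i$. For each cut we check that its sign at $E_\tau(x)$ depends only on $(\tau,i)$, which makes the tree perfect.

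**The first $t$ levels.** At level $j$, use
$$F_\tau(x)=\tau_j\Big(\sum_{l\in S_j}x_l-|S_j|+1\Big).$$
The bracket equals $1$ if $b_j(p_i)=1$ and is at most $-1$ otherwise. So the sign is $\tau_jb_j(p_i)$. Every pattern occurs with every tag, so each node is split exactly in half. The node reached by outcomes $\omega\in\{\pm1\}^t$ contains one point for each $i$. Its tag is the coordinatewise product $\tau=\omega\cdot b(p_i)$.

**The next $h$ levels.** Below $\omega$, at level $t+l$, let $F_\tau(x)$ be the coordinate of $x$ indexed by $J(\omega\cdot\tau)_l$. For a point in this subtree, $\omega\cdot\tau=b(p_i)$. So $F_\tau(x)$ is the $l$-th address bit of $p_i$. Each child receives at least a $0.45/1.1>1/3$ fraction of its parent's points.

**The remaining levels.** Each node now holds at most $3N^{1/5}$ points, with distinct indices forming a set $I$. If $|I|\ge2$, choose signs $s_i$ that split $I$ as evenly as possible. Such a split is $1/3$-balanced. For every tag, use $F_\tau(x)=\langle\sum_{j\in I}s_jp_j,x\rangle$. By typicality,
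$$s_iF_\tau(x)\ \ge\ \rho L/2-3N^{1/5}\cdot2L^{2/3}\ >\ 0$$
for large $N$. So the cut realizes the chosen split. Recurse until every node holds one point. $\square$

## 6 Hardness of Random Patterns: Theorem 6.1

Let $\mu$ be the uniform distribution on $\{\pm1\}^L$, and let $\mu_p$ be uniform on the completions of $p$. In this section, $i\in[m]$ is uniform, $q\sim\mu_{p_i}$, and the query is $E(q)$ for a map $E$ fixed in advance. Leaves list indices in $[m]$, and the search succeeds if it finds $i$. We write $\bar\mu=\frac1m\sum_i\mu_{p_i}$.

**Theorem 6.1.** *For all $C\ge1$ and $\eta\in(0,1/4)$, there is $\rho_0>0$ such that the following holds for every $\rho\le\rho_0$. With probability $1-O(1/m)$ over independent $p_1,\dots,p_m\sim\lambda^L$, every routing tree with at most $m^C$ nodes and cost $T$ succeeds with probability at most*
$$\frac{3T}{m^{1-2\eta}}+\frac1m.$$

We use the following form of hypercontractivity.

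**Lemma 6.2 (proof in Appendix A).** *Let $\gamma\in(0,1]$, let $s\ge2$ be an integer, and let $\rho\le\gamma2^{-s}$. Then every $A\subseteq\{\pm1\}^L$ satisfies*
$$\big(\mathbb E_{p\sim\lambda^L}\,\mu_p(A)^s\big)^{1/s}\le\mu(A)^{1/(1+\gamma)}.$$

*Proof of Theorem 6.1.* Set $\gamma=\eta/(2C+4)$, $s=\lceil1/\gamma\rceil$ and $\rho_0=\gamma2^{-s}$. Write $\alpha(A)=\max\{\mu(A),m^{-C-2}\}$. Lemma 6.2 gives
$$\big(\mathbb E_p\,\mu_p(A)^s\big)^{1/s}\le\alpha(A)^{1-\gamma}\le m^{\eta/2}\alpha(A).\tag{2}$$
Call $p$ *heavy* for $A$ if $\mu_p(A)>m^\eta\alpha(A)$. By (2) and Markov's inequality, a random pattern is heavy for a fixed set with probability at most $m^{-\eta s/2}\le m^{-C-2}$.

A description $z$ and an index $j\le m^C$ determine a set $A_{z,j}$: those $q$ whose search visits the $j$-th child of a node with description $z$. This family of sets is fixed before the patterns are drawn. We establish two events, each of which covers all trees at once.

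**Few patterns are heavy.** Let $H(z)$ be the set of $i$ such that $p_i$ is heavy for some $A_{z,j}$. Each $i$ lies in $H(z)$ independently, with probability at most $m^{-2}$. If $z$ has length $l$, then $\Pr[|H(z)|\ge l]\le m^l\cdot m^{-2l}$. Summing over all strings, except with probability $\sum_{l\ge1}(2/m)^l=O(1/m)$,
$$|H(z)|\le|z|\quad\text{for every }z.\tag{3}$$

**Sets with short descriptions keep their mass.** For independent copies $X_1,\dots,X_m$ of a nonnegative variable $X$, the standard lower-tail bound states that
$$\Pr\Big[\frac1m\sum_iX_i\le\frac12\mathbb EX\Big]\le\exp\Big(-\frac{m(\mathbb EX)^2}{8\,\mathbb EX^2}\Big).$$
Apply it to $X=\mu_p(A)$, whose mean is $\mu(A)$. If $\mu(A)\ge m^{-C-2}$, then (2) bounds the right-hand side by $\exp(-m^{1-\eta}/8)$. By a union bound, except with probability $O(1/m)$,
$$\alpha(A_{z,j})\le2\bar\mu(A_{z,j})+m^{-C-2}\quad\text{whenever }|z|\le m^{1-2\eta}.\tag{4}$$

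**Bounding the success probability.** Assume (3) and (4), and fix a tree. Let $A_u$ be the set of $q$ that visit $u$, so that $T=\sum_uc_u\bar\mu(A_u)$. Let $N_u$ be the list of $u$ if $u$ is a leaf, and $H(z)$ if $u$ is internal with description $z$. By (3), $|N_u|\le\min\{c_u,m\}$.

Call a node *cheap* if it is the root or its parent has charge at most $m^{1-2\eta}$. By Markov's inequality, the search visits a node that is not cheap with probability at most $T/m^{1-2\eta}$.

Consider any other successful search, and follow its path to a leaf that lists $i$. The pattern $p_i$ is not heavy for the whole cube. Let $u$ be the node just before the first one whose region $p_i$ is heavy for, or the leaf if there is no such node. Then $u$ is cheap, $i\in N_u$, $q\in A_u$, and $\mu_{p_i}(A_u)\le m^\eta\alpha(A_u)$. By (4), which holds trivially at the root, these searches have total probability at most
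$$\sum_{u\text{ cheap}}\frac{|N_u|}{m}\,m^\eta\alpha(A_u)\ \le\ 2m^{\eta-1}\sum_uc_u\bar\mu(A_u)+m^{\eta-2}\ \le\ \frac{2T}{m^{1-\eta}}+\frac1m.$$
Adding the two contributions proves the theorem. $\square$

## 7 Final NNS Lower Bound

**Theorem 7.1 (Formalization of Theorem 1.2).** *Let $\varepsilon,\delta\in(0,1)$ and $C\ge1$. Suppose that a learner with exponent $C$ has the following guarantee on all sufficiently large realizable instances with $d\le n^\delta$. With probability at least $2/3$, it outputs a routing tree with success probability at least $1/2$ and cost at most $n^{1-\varepsilon}$. Then Assumption 1.1 is false.*

*Proof.* Let $\eta=\varepsilon/8$. Choose $\rho=2^{-r}$ small enough for Theorem 6.1 with parameters $2C$ and $\eta$. Let $a\ge\max\{4/\varepsilon,3/\delta\}$ be an integer. None of these choices depends on $f$.

Fix $f$. Set $m=N^a$ and $h=\lfloor(a-\frac15)\log N\rfloor$, and take $\mathsf P$ from Theorem 4.1 with $\Lambda=a$. Then $2^t=O(N)$. For large $N$, the instance $\mathcal I_t$ therefore has
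$$m\le n\le N^{a+2}\le m^{1+\varepsilon/2}\qquad\text{and}\qquad d\le N^3\le n^\delta.$$
In particular, $n^C\le m^{2C}$ and $n^{1-\varepsilon}\le m^{1-4\eta}$. We distinguish $\mathsf P$ from $\mathsf R$ as follows.

> **Algorithm:** $\mathsf{Distinguish}$
> 1. Draw $m$ patterns from the source. If the list is not typical, accept.
> 2. Run the learner on $\mathcal I_t$, generating its samples from the patterns. Reject if it does not output a routing tree within $n^C$ steps. Treat any program that exceeds $n^C$ steps as selecting no children.
> 3. Using fresh queries, estimate the success probability to within $0.1$ and the cost to within $1$. Accept if and only if the first estimate is at least $0.4$ and the second is at most $n^{1-\varepsilon}+1$.

The charge of any one search is $n^{O(C)}$. So $n^{O(C)}$ queries make both estimates accurate with probability $1-o(1)$. The running time is $O(N^A)$ for some $A=O(aC)$ that does not depend on $f$.

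**The source is $\mathsf P$.** By Lemma 5.1, with probability $1-o(1)$ either Step 1 accepts or the instance is realizable. The algorithm therefore accepts with probability at least $2/3-o(1)$.

**The source is $\mathsf R$.** The list is typical with probability $1-o(1)$. Since $2^t=o(m)$, with probability $1-o(1)$ the conclusion of Theorem 6.1 holds for all the maps $E_\tau$ simultaneously.

For each tag $\tau$, apply that conclusion to the learned tree, after deleting points with other tags from its lists. This deletion does not increase any charge. The bound is linear in the cost, so we may average it over $\tau$. Restricting to typical completions changes the cost and the success probability by $o(1)$. Thus every output tree of cost at most $n^{1-\varepsilon}+2$ has success probability
$$O\big(m^{1-4\eta}/m^{1-2\eta}\big)+o(1)=o(1).$$
The algorithm therefore accepts with probability $o(1)$.

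The advantage exceeds $1/2$ for all large $N$, and Lemma 3.4 completes the proof. $\square$

**Remark 7.2 (Gaussian-like Marginals).** Fix a constant $b\ge1$. Draw $M=N^b$ standard Gaussian centers in $\mathbb R^d$, rounded to sufficiently fine $O(\log N)$-bit precision. With probability $1-o(1)$, their first coordinates are $M^{-3}$-separated. At each center, place a copy of $\mathcal I_t$ scaled to radius at most $M^{-3}/10$. Nearest neighbors stay within their copies, and median cuts on the first coordinate extend the perfect balanced tree.

The proof above then applies with pairs (center, tag) in place of tags, once $a\ge2(b+2)/\varepsilon$. Both marginals of $\mathcal D$ are obtained from the empirical distribution of $M\geq d^{b/3}$ Gaussian samples by moving mass a distance of at most $M^{-3}$. So they are Gaussian-like in the finite-sample sense that [KPW26, Appendix B] uses for datasets. We do not claim exact anticoncentration, since our query marginal is discrete.

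**Remark 7.3 (Unrestricted Data Structures).** The form of the learner's output was used only in the analysis of $\mathsf R$. Suppose an $n^C$-time learner achieves query time $n^{1-\varepsilon}$ on realizable instances with an arbitrary data structure. Run the same distinguisher, measuring query time in place of cost. Under Assumption 1.1, for every $\rho=2^{-r}$ there is an $f$ for which it accepts $\mathsf R$ with constant probability for infinitely many $N$.

For those sizes, the learner solves random partial match on $m$ patterns with constant success probability, preprocessing time $m^{O(C)}$, and query time $O(m^{1-\varepsilon/2})$. These exponents do not depend on the density $\rho$. We know of no such data structure.

## 8 Hardness of Balanced Halfspace Cut: Theorem 8.1

Consider a distribution over pairs $(x,y)\in\mathbb R^d\times\mathbb R^d$. The *error* of a cut $g:\mathbb R^d\to\{\pm1\}$ is $\Pr[g(x)\ne g(y)]$. Its *balance* is $\min_b\Pr[g(y)=b]$.

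We use Continuous LWE, which also underlies hardness results for agnostically learning halfspaces [Tie23, DKR23]. The task is to distinguish two kinds of samples $(u,z)$, where $u\sim\mathcal N(0,I_d)$.

- In the *null* case, $z$ is uniform in $[0,1)$ and independent of $u$.
- In the *planted* case, $z=\sqrt d\,\langle w,u\rangle+e\bmod1$. Here $w$ is a secret uniformly random unit vector and $e\sim\mathcal N(0,d^{-2})$.

Bruna, Regev, Song and Tang [BRST21, Corollary 3.2] show that a polynomial-time distinguisher gives polynomial-time quantum algorithms for GapSVP and SIVP with approximation factor $\tilde O(d^2)$. In their normalization, the two parameters are $\sqrt{2\pi d}$ and $\sqrt{2\pi}/d$.

**Theorem 8.1.** *Fix $\beta\in(0,1/2]$. Consider distributions over pairs whose marginals are both standard Gaussian and for which some halfspace through the origin has error zero. Suppose an algorithm, given samples from any such distribution, outputs with probability $2/3$ a cut of balance at least $\beta$ and error at most $\varepsilon=\beta/(8d^2)$. Suppose that the algorithm and the cut both run in time $T=2^{o(d)}$. Then Continuous LWE can be solved in time $\mathrm{poly}(d)\cdot T$.*

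*Proof.* Given $(u,z)$, draw $v\sim\mathcal N(0,I_d)$ and set
$$x^\pm=\sqrt{1-d^{-2}}\,u\pm v/d.$$
Output the pair $(x^+,x^-)$ if $z\in[1/4,3/4]$, and $(x^+,x^+)$ otherwise.

**Planted case.** If $z\in[1/4,3/4]$ and $|e|\le1/8$, then $|\langle w,u\rangle|\ge1/(8\sqrt d)$. If also $|\langle w,v\rangle|\le\sqrt d/16$, then $x^+$ and $x^-$ lie on the same side of $w^\perp$. So this hyperplane separates the output pair with probability $e^{-\Omega(d)}$.

Modify the distribution by outputting $(x^+,x^+)$ in that event. With $T$ samples, this changes the algorithm's behavior with probability $o(1)$. The halfspace now has error zero. The second point equals $x^-$ on an event that is invariant under $v\mapsto-v$, and equals $x^+$ otherwise. It therefore has the same law as $x^+$, which is standard Gaussian. So the algorithm's guarantee applies.

**Null case.** With probability $1/2$, the output is a pair of standard Gaussians with correlation $1-2d^{-2}$. For such a pair, the Hermite expansion gives
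$$\mathbb E[g(x^+)g(x^-)]\le1-2d^{-2}\,\mathrm{Var}(g).$$
A cut of balance at least $\beta/2$ has variance at least $\beta$. Its error is therefore at least $\beta/(2d^2)=4\varepsilon$.

Estimating the balance and error of the returned cut on $\mathrm{poly}(d)$ fresh pairs distinguishes the two cases. $\square$

## A Omitted Proofs

### A.1 Distinguishing Implies Learning (Proof of Lemma 3.4)

Fix $f$. Composing the distinguisher with the simulators in the chain gives $O(N\log N)$ oracle algorithms, each running in time $O(N^{A+2})$. For large $N$, at least one of them distinguishes $\mathsf J$ from $\mathsf U$ with advantage $N^{-2}$.

Let $g$ be an unknown nonconstant $k_0$-junta on $N$ variables. We first find one of its relevant variables. Try each of the finitely many $f$ of arity $k\le k_0$, together with $O(\log N)$ random colorings $\chi:[N]\to[k]$. For $0\le i\le N$, define an oracle $\mathsf O_i$. Its setup chooses independent uniform permutations $\pi_1,\dots,\pi_k$ of $[N]$. On request $b$, it does the following.

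1. Draw examples until one, $y$, has label $b$. This takes at most $2^{k_0}$ draws in expectation.
2. Replace $y_1,\dots,y_i$ by fresh uniform bits.
3. Write each $y_l$ at position $\pi_{\chi(l)}(l)$ of row $\chi(l)$, and fill the rest of the array with uniform bits.

Then $\mathsf O_N=\mathsf U$, and $\mathsf O_{i-1}=\mathsf O_i$ whenever variable $i$ is irrelevant. Write $g(y)=f(y_{i_1},\dots,y_{i_k})$ for the correct $f$. A random coloring has $\chi(i_j)=j$ for all $j$ with probability $k^{-k}$, and in that case $\mathsf O_0=\mathsf J$. Some oracle algorithm's acceptance probability then changes by at least $N^{-3}$ between $\mathsf O_{i-1}$ and $\mathsf O_i$, for some $i$.

Estimate all the acceptance probabilities to within $N^{-3}/5$, using a fresh setup for each run. Output any $i$ whose estimated change exceeds $N^{-3}/2$. With probability $1-o(1)$, such an $i$ exists and every such $i$ is relevant. The running time is $O_{k_0}(N^{A+O(1)})$.

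The rest is the standard recursion of [MOS04]. For each assignment to the variables found so far, filter the examples and test whether the restriction of $g$ is constant. If some restriction is not constant, apply the procedure above to it, after rerandomizing the fixed variables. This finds a new relevant variable. After at most $k_0$ rounds all restrictions are constant, which determines $g$. The exponent of $N$ does not depend on $k_0$, contradicting Assumption 1.1. $\square$

### A.2 Hypercontractivity (Proof of Lemma 6.2)

For $F\ge0$, let $(\mathcal KF)(p)=\mathbb E_{q\sim\mu_p}F(q)$. We show that $\|\mathcal KF\|_s\le\|F\|_{1+\gamma}$, where the norms are taken under $\lambda^L$ and $\mu$ respectively. The lemma is the case $F=\mathbf 1_A$.

Let $L=1$. By scaling, assume $F(q)=1+cq$ with $|c|\le1$. Then $\mathcal KF(p)=1+cp$, and
$$\|\mathcal KF\|_s^s=1+\rho\sum_{j\ge2\text{ even}}\binom sjc^j\le1+\rho2^{s-1}c^2\le1+\frac{\gamma c^2}2.$$
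The coefficients $\binom{1+\gamma}j$ are nonnegative for even $j$, so
$$\|F\|_{1+\gamma}^{1+\gamma}=\sum_{j\text{ even}}\binom{1+\gamma}jc^j\ge1+\frac{\gamma c^2}2.$$
Since $\|F\|_{1+\gamma}\ge1$ and $s\ge1+\gamma$, the inequality follows.

For $L>1$, write $\mathcal K=\mathcal K_1\mathcal K'$. Here $\mathcal K_1$ acts on the first coordinate and $\mathcal K'$ acts on the others. Write $p=(p_1,p')$ and $q=(q_1,q')$. Then
$$\|\mathcal KF\|_s\le\big\|\,\|\mathcal K'F\|_{L^{1+\gamma}(q_1)}\big\|_{L^s(p')}\le\big\|\,\|\mathcal K'F\|_{L^s(p')}\big\|_{L^{1+\gamma}(q_1)}\le\|F\|_{1+\gamma}.$$
The three steps use the case $L=1$, Minkowski's integral inequality with $s\ge1+\gamma$, and induction on $L$. $\square$
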